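\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={160mm,229mm},centering]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tY}{\widetilde Y}
\newcommand{\To}{\longrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
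\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}

\begin{document}

\title[Cones over Fano threefolds]{Flops, silting objects and non-commutative resolutions of cones over Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anticanonical cone over a smooth complex Fano threefold $Y$ has a non-commutative crepant resolution if and only if $h^{1,2}(Y)=0$. This is the three-dimensional counterpart of Van den Bergh's theorem on del Pezzo surfaces. The construction is inductive. After a flop, the canonical bundle of a blow-up contains the canonical bundle of the original threefold as an open subset, and we show that a tilting object on this subset can be corrected and extended across the boundary.
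\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Non-commutative crepant resolutions were introduced by Van den Bergh \cite{VdB}. If $R$ is a normal Gorenstein domain, an NCCR of $R$ is an algebra $\End_R(M)$, with $M\neq0$ reflexive, which has finite global dimension and is maximal Cohen--Macaulay over $R$. Such an algebra is meant to play the role of a crepant resolution of $\Spec R$. However a singularity can have a crepant resolution without having an NCCR, and it is a basic problem to decide when one exists.

Cones over Fano varieties are a natural test case. For a smooth Fano variety $Y$ we put
$$R(Y)=\bigoplus_{k\geq0}H^0(Y,\omega_Y^{-k}),\qquad X(Y)=\Tot(\omega_Y).$$
Then $\Spec R(Y)$ has an isolated Gorenstein singularity, and $X(Y)$ is a crepant resolution of it. Van den Bergh showed that $R(Y)$ has an NCCR whenever $Y$ is a del Pezzo surface \cite[Section 7]{VdB}. These algebras were studied by Bridgeland and Stern \cite{BS}, and have recently been classified up to mutation by Nordskova--Van den Bergh \cite{NVdB} and Bousseau \cite{Bou}. Tomonaga has treated weak del Pezzo surfaces \cite{Tom}.

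The usual way to produce an NCCR of $R(Y)$ is to find a vector bundle $T$ which generates $D^b(Y)$ and satisfies
\begin{equation}\label{eq.helix}
\Ext^{>0}_Y(T,T\otimes\omega_Y^{-k})=0\qquad\text{for all }k\geq0.
\end{equation}
In dimension three this works for the four families with $b_2=1$ and $b_3=0$, by a theorem of Bondal and Polishchuk \cite{BP}, and for the toric Fano threefolds \cite{PN}. Some products can also be handled, see \cite{Han}. But most Fano threefolds are blow-ups, and condition \eqref{eq.helix} is easily destroyed by blowing up. As far as we know the general case has remained open. In this paper we settle it.

\begin{keythm}[Theorem \ref{thm.main}]\label{key.main}
Let $Y$ be a smooth complex Fano threefold. Then $R(Y)$ has an NCCR if and only if $h^{1,2}(Y)=0$. In that case the NCCR can be chosen to be derived equivalent to $X(Y)$, and to come from a maximal Cohen--Macaulay module with a free summand.
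\end{keythm}

The condition holds for 59 of the 105 deformation families, and the theorem applies to every smooth member of them. That the condition is necessary follows from a $K$-theoretic argument in the style of Dao--Iyama--Takahashi--Vial \cite{DITV}. The real content is existence. By the work of Mori and Mukai this comes down to eleven primitive cases, together with the following statement.

\begin{keythm}[Theorem \ref{thm.blowup} and Proposition \ref{prop.nccr}]\label{key.blowup}
Let $\tY$ be the blow-up of a threefold $Y$ along a smooth rational curve $C$ with $-K_Y\cdot C>0$, and suppose that $Y$ and $\tY$ are smooth and weak Fano. If $D^b(X(Y))$ has a tilting object with $\cO$ as a summand, then so does $D^b(X(\tY))$.
\end{keythm}

To prove this we do not try to verify \eqref{eq.helix} on $\tY$. We use a window to pass from $X(\tY)$ to a flop of it, which is the union of $X(Y)$ and a divisor. The derived category of the flop has a filtration whose top quotient only involves $X(Y)$, and we build the tilting object one step of the filtration at a time.

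Several earlier ideas go into this. The window equivalence is that of Segal \cite{Seg}, in the general form due to Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}. Objects are lifted through the filtration by the silting reduction of Aihara--Iyama \cite{AI} and Iyama--Yang \cite{IY}. The bottom steps are a version of Toda and Uehara's construction of tilting bundles for morphisms with two-dimensional fibres \cite{TU}. Comparing a Calabi--Yau with the complement of a divisor is familiar from the work of Ishii and Ueda on toric threefolds \cite{IU}, although their induction removes a divisor and ours adds one.

Our tilting objects are not explicit, and we do not show that they are pulled back from $Y$. In particular we do not prove that every Fano threefold with $h^{1,2}=0$ carries a bundle satisfying \eqref{eq.helix}, or a geometric helix.
\medskip

The paper is arranged in three parts.
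\begin{itemize}
\item Section \ref{sec.examples} explains the method for del Pezzo surfaces, where it gives a short proof of Van den Bergh's theorem, and then describes what changes for threefolds.
\item Section \ref{sec.proofs} constructs the flop and proves Theorems \ref{key.main} and \ref{key.blowup}.
\item Appendix \ref{app} contains the formal results on silting objects that we need, and the calculations for the primitive Fano threefolds.
\end{itemize}

\section{Examples and heuristics}\label{sec.examples}

\begin{notn}
We work over $\C$. We write $\Hom^i(A,B)$ for $\Hom(A,B[i])$, and $\br{A,B,\ldots}$ for the smallest triangulated subcategory which contains the listed objects and is closed under summands. A \emph{weak Fano} variety is a smooth projective variety with $-K$ nef and big; we define $R(Y)$ and $X(Y)$ for these by the same formulas as above.
\end{notn}

\begin{defn}
An object $T$ of a triangulated category $\cD$ is \emph{presilting} if $\Hom^{>0}(T,T)=0$. It is \emph{silting} if in addition $\br{T}=\cD$, and \emph{tilting} if furthermore $\Hom^{<0}(T,T)=0$. A complex of sheaves is \emph{pointed} if it has the structure sheaf as a direct summand.
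\end{defn}

On $X(Y)$, duality forces every silting object to be tilting, and a pointed one gives an NCCR (Proposition \ref{prop.nccr}). So we only ever have to control Ext groups in positive degrees.

\subsection{Del Pezzo surfaces}

\subsubsection{What goes wrong with a blow-up}

On $\PP^2$ the bundle $\cO\oplus\cO(H)\oplus\cO(2H)$ satisfies \eqref{eq.helix}. Let's blow up $r$ general points, with exceptional curves $E_1,\ldots,E_r$. The obvious generator on the blow-up is
$$\cO\oplus\cO(E_1)\oplus\cdots\oplus\cO(E_r)\oplus\cO(H)\oplus\cO(2H).$$
But we have
$$\Ext^1\big(\cO(2H),\,\omega^{-1}\big)=H^1\big(\cO(H-E_1-\cdots-E_r)\big),$$
which is non-zero as soon as $r\geq4$. The anticanonical bundle has become less positive, so adding new summands is not enough: the old ones have to change too. On a surface one can keep track of this using the structure theory of exceptional bundles. We want an argument that does without such a theory.

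\subsubsection{The flop}

Let $\tY\to Y$ be the blow-up of one point, with both surfaces del Pezzo. In the threefold $X_+=X(\tY)$ the exceptional curve has normal bundle $\cO(-1)^{\oplus2}$, so we can flop it and get a second threefold $X_-$. Locally $X_\pm$ are the two GIT quotients of $\C^4$ by $\C^*$, where the coordinates $x_1,x_2$ have weight $1$ and the coordinates $t,p$ have weight $-1$. Here $tx_1$ and $tx_2$ are coordinates on $Y$, and $p$ is the fibre coordinate on $\omega_Y$. The window $\br{\cO,\cO(1)}$ on the stack $[\C^4/\C^*]$ is equivalent to the derived category of either quotient \cite{Seg}, \cite[Section 2.1]{DS}. This globalizes to an equivalence $D^b(X_+)\simeq D^b(X_-)$ preserving $\cO$.

The advantage of $X_-$ is that it contains the whole of the locus $t\neq0$, and this locus is a copy of $X(Y)$. So
$$X_-=X(Y)\sqcup D,\qquad D=\{t=0\}\cong\C^2.$$

\subsubsection{Extending across the divisor}

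Put $L=\cO(D)$. Since $D$ is affine and $H^{>0}(\cO_{X_-})=0$, we have $H^{>0}(L)=0$ and $H^{>1}(L^{-1})=0$. If $H^1(L^{-1})$ is non-zero we can kill it by replacing $L$ with an extension of $L$ by copies of $\cO$. Hence $\br{\cO,L}$ has a pointed silting object.

This subcategory contains $\cO_D$, and so it contains every complex supported on $D$. Dividing by it, we find that
\begin{equation}\label{eq.surfacequotient}
D^b(X_-)/\br{\cO,L}\;\simeq\;D^b(X(Y))/\br{\cO}.
\end{equation}
Now we use silting reduction (Corollary \ref{cor.reduction}). It says that a presilting object $P$ can be completed to a silting object exactly when the quotient by $\br{P}$ has a silting object. If $X(Y)$ has a pointed silting object then the right-hand side of \eqref{eq.surfacequotient} has a silting object, so $X_-$ has a pointed one, and therefore so does $X(\tY)$. Starting from $\PP^2$, and treating $\PP^1\times\PP^1$ by hand, we recover Van den Bergh's theorem. The necessary changes to the old summands are made automatically when we lift them from the quotient.

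\subsection{Threefolds}

Now let $\tY$ be the blow-up of a threefold $Y$ along a curve $C$. We get a family of standard flops over $C$, and again $X_-=X(Y)\sqcup D$. This time $D$ is a rank 2 vector bundle over $C$, and $L|_D$ is pulled back from $\omega_Y^{-1}|_C$.

If $C$ is rational then $H^1(\cO_D)=0$, and we can deal with $\br{\cO,L}$ as before. However $\cO_D$ no longer generates everything supported on $D$, so we need a third line bundle. This brings in new cohomology. For example if $C$ is a twisted cubic in $\PP^3$, then $H^1(D,L^{-1})$ contains $H^1(\PP^1,\cO(-12))$, so $L^{-1}\oplus\cO\oplus L$ cannot be presilting.

Fortunately we only need $L^{-1}$ to be presilting \emph{modulo} the other two line bundles. Three sections of $L$ define a map from $X_-$ to $\PP^2$, and a complex on $\PP^2$ which is orthogonal to $\cO$ and $\cO(1)$ is just a sum of shifts of $\cO(-1)$. So the relevant quotient category has a t-structure, for which $L^{-1}$ behaves like a projective object. We make this precise in Lemma \ref{lem.step2}.

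\section{Proofs}\label{sec.proofs}

\subsection{Silting objects and NCCRs}

Let $Y$ be weak Fano, and write $X=X(Y)$ and $R=R(Y)$. The bundle $\omega_Y^{-1}$ is semi-ample and big, so $R$ is a finitely generated normal domain and
$$f:X\To\Spec R$$
is projective and birational. Kawamata--Viehweg vanishing gives $H^{>0}(\cO_X)=0$, and $\omega_X$ is trivial. Hence $R$ is Gorenstein with rational singularities, and $f^!R\cong\cO_X$.

\begin{prop}\label{prop.nccr}
Let $T\in D^b(X)$ be a pointed silting object. Then $T$ is tilting, $M=\Hom(\cO,T)$ is a maximal Cohen--Macaulay $R$-module with a free summand, and $\End_R(M)\cong\End_X(T)$ is an NCCR of $R$ which is derived equivalent to $X$.
\end{prop}

\begin{proof}
Let $\Lambda=\RHom_X(T,T)\in D^b(R)$. Grothendieck duality gives
$$\RHom_R(\Lambda,R)\cong\Lambda.$$
The right-hand side lies in degrees $\leq0$, so the left-hand side lies in degrees $\geq0$. Thus $\Lambda$ is a module and $\Ext_R^{>0}(\Lambda,R)=0$. In other words $T$ is tilting and $\Lambda$ is maximal Cohen--Macaulay.

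The complex $\RHom(\cO,T)$ is a summand of $\Lambda$, so it equals $M$ and is also maximal Cohen--Macaulay. Over the open set where $f$ is an isomorphism, $T$ is the sheaf associated to $M$. So $\Lambda\to\End_R(M)$ is a map of reflexive modules which is an isomorphism in codimension one, and is therefore an isomorphism.

Finally $D^b(X\times X)=\br{T^\vee\boxtimes T}$, by \cite[Lemma 3.4.1]{BVdB}. Applying $\RHom(T^\vee\boxtimes T,-)$ to the structure sheaf of the diagonal shows that $\Lambda$ is perfect as a bimodule over itself. Hence it has finite global dimension, and $T$ induces an equivalence $D^b(X)\simeq D^b(\Lambda)$.
\end{proof}

\subsection{The flop of a blow-up}\label{sec.flop}

Until the end of Section \ref{sec.blowup} we fix a weak Fano threefold $Y$, and a curve $C\cong\PP^1$ in $Y$ with $-K_Y\cdot C>0$. We assume that the blow-up $\tY$ along $C$ is also weak Fano. We write $E$ for the exceptional divisor, $\cI$ for the ideal of $C$, $N$ for its normal bundle, and $\omega$ for $\omega_Y$.

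Setting $\cI^j=\cO_Y$ for $j\leq0$, we define
$$W=\Spec_Y\bigoplus_{k\geq0,\ j\in\Z}\omega^{-k}\otimes\cI^j.$$
This is the pull-back of the line bundle $X(Y)\to Y$ to the deformation to the normal cone of $C$, so it is a smooth quasi-projective variety. We let $\C^*$ act so that the summand indexed by $(k,j)$ has weight $j-k$. Let $t$ denote the section $1$ of the summand $(0,-1)$.

Locally on $Y$, the algebra of functions on $W$ is generated by $t$, a generator $p$ of the summand $(1,0)$, and generators $x_1,x_2$ of the summand $(0,1)$. The fixed locus is a copy of $C$, and we have two closed subvarieties
$$S_+=\{x_1=x_2=0\},\qquad S_-=\{t=p=0\}.$$
They are the two attracting sets of the action, and each is a rank 2 vector bundle over $C$. The action is free on the complement of either of them, and we put
$$X_\pm=(W\setminus S_\pm)/\C^*.$$
These are smooth varieties, both projective over $X_0=\Spec_Y\bigoplus_k\omega^{-k}\otimes\cI^k$.

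We can identify them as follows. Firstly
$$W\setminus S_+=\Spec_{\tY}\bigoplus_{k\geq0,\ j\in\Z}\omega^{-k}(-jE),$$
and $\omega_{\tY}=\omega(E)$, so taking invariants gives
$$X_+=X(\tY).$$
In particular $X_+$ is proper over $R(\tY)$. It surjects onto $X_0$, so $X_0$ and $X_-$ are proper over $R(\tY)$ too.

Secondly, let $D\subset X_-$ be the divisor $\{t=0\}$, and let $L=\cO(D)$. This is the line bundle whose sections are the functions of weight $-1$. The locus $\{t\neq0\}$ in $W$ is $X(Y)\times\C^*$, so
\begin{equation}\label{eq.complement}
X_-\setminus D=X(Y).
\end{equation}
The locus $\{t=0,\ p\neq0\}$ is the spectrum over $C$ of $\bigoplus_{k\in\Z,\,j\geq0}\omega^{-k}\otimes\Sym^jN^\vee$. Taking the parts of weight $0$ and $-1$ we find
\begin{equation}\label{eq.D}
D=\Spec_C\Sym(N^\vee\otimes\omega^{-1}),\qquad L|_D=q^*(\omega^{-1}|_C),
\end{equation}
where $q:D\to C$ is the projection.

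\begin{prop}\label{prop.window}
There is an equivalence $D^b(X_+)\simeq D^b(X_-)$ which sends $\cO$ to $\cO$.
\end{prop}

\begin{proof}
We use the window theorem of \cite{HL,BFK}. For a $\C^*$ action on a smooth quasi-projective variety it says the following. Suppose $S$ is a closed attracting set of a fixed component $Z$, and that the determinant of the normal bundle of $S$ has weight $\pm\eta$ along $Z$. Fix any $\eta$ consecutive integers, and consider the equivariant complexes whose derived restriction to $Z$ only has these weights. Then restriction identifies this subcategory with the equivariant derived category of the complement of $S$.

For both $S_+$ and $S_-$ we have $Z=C$ and $\eta=2$. So the window $\cW\subset D^b([W/\C^*])$ defined by the weights $\{0,1\}$ is equivalent to both $D^b(X_+)$ and $D^b(X_-)$, and it contains $\cO$.
\end{proof}

\begin{lem}\label{lem.vanishing}
On $X_-$ we have $H^{>0}(L^j)=0$ for all $j\geq0$, and $H^{>1}(L^{-1})=0$. The line bundle $L$ is generated by three global sections.
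\end{lem}

\begin{proof}
Proposition \ref{prop.window} gives $H^{>0}(\cO_{X_-})=H^{>0}(\cO_{X_+})=0$. The restriction of $\omega_{\tY}^{-1}$ to $E$ is the tautological quotient of $N^\vee\otimes\omega^{-1}$, so the latter is a nef bundle on $C\cong\PP^1$. By \eqref{eq.D} it follows that $H^{>0}(D,L^j)=0$ for $j\geq0$. The vanishing statements now come from the sequences
\begin{equation}\label{eq.divisor}
0\To L^{j-1}\To L^j\To L^j|_D\To0.
\end{equation}

Choose two sections of $\omega^{-1}|_C$ with no common zero and pull them back to $D$. Since $H^1(\cO_{X_-})=0$ they lift to sections $s_1,s_2$ of $L$. Then $t,s_1,s_2$ have no common zero on $X_-$.
\end{proof}

\subsection{The blow-up theorem}\label{sec.blowup}

\begin{thm}\label{thm.blowup}
If $D^b(X(Y))$ has a pointed silting object, then so does $D^b(X(\tY))$.
\end{thm}

We use the filtration
$$\cP_1=\br{\cO,L}\;\subset\;\cP_2=\br{L^{-1},\cO,L}\;\subset\;D^b(X_-),$$
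and we need one lemma for each of its steps.

\begin{lem}\label{lem.step1}
The category $\cP_1$ has a pointed silting object.
\end{lem}

\begin{lem}\label{lem.step2}
The object $L^{-1}$ is presilting in $\cP_2/\cP_1$.
\end{lem}

\begin{lem}\label{lem.step3}
Restriction to the complement of $D$ induces an equivalence
$$D^b(X_-)/\cP_2\;\simeq\;D^b(X(Y))/\br{\cO}.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.blowup}]
The variety $X_-$ is smooth, and proper over $R(\tY)$, so $D^b(X_-)$ and its subcategories are finite in the sense of Section \ref{app.silting}. By Lemmas \ref{lem.step1} and \ref{lem.step2} and Corollary \ref{cor.reduction}(ii), the category $\cP_2$ has a pointed silting object $P$.

By hypothesis and Corollary \ref{cor.reduction}(i), the category $D^b(X(Y))/\br{\cO}$ has a silting object. By Lemma \ref{lem.step3} this category is $D^b(X_-)/\br{P}$. So Corollary \ref{cor.reduction}(ii) completes $P$ to a silting object of $D^b(X_-)$, which we carry over to $X_+$ by Proposition \ref{prop.window}.
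\end{proof}

Lemma \ref{lem.step1} is immediate from Lemma \ref{lem.vanishing} and Lemma \ref{lem.extensions}, applied to the pair $\cO,L$. It remains to prove the other two.

\begin{proof}[Proof of Lemma \ref{lem.step2}]
The three sections of $L$ define a map $\phi:X_-\to\PP^2$ with $\phi^*\cO(1)=L$. If $s$ is any one of them, then
$$H^i\big(\{s\neq0\},\cO\big)=\varinjlim_jH^i(X_-,L^j),$$
and this vanishes for $i>0$ by Lemma \ref{lem.vanishing}. So $\cO$ has no higher direct images under $\phi$. We factor $\phi$ as
$$X_-\overset{g}{\To}X'\overset{h}{\To}\PP^2,\qquad X'=\Spec_{\PP^2}\phi_*\cO.$$
Then $h$ is affine and $Rg_*\cO=\cO$. By the projection formula, pull-back along $g$ is fully faithful on perfect complexes. So we can regard $\cP_1$ and $\cP_2$ as categories of perfect complexes on $X'$, with $L$ now standing for $h^*\cO(1)$.

In the unbounded quasi-coherent derived category of $X'$, let
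$$\cK=\{F\;:\;\RHom(\cO,F)=\RHom(L,F)=0\}.$$
By Beilinson's theorem, $F$ lies in $\cK$ if and only if $h_*F\cong V\otimes\cO(-1)$ for some complex of vector spaces $V$, and in that case $V=\RHom(L^{-1},F)$. The functor $h_*$ is exact, so we can draw two conclusions:
\begin{enumerate}
\item $\cK$ is closed under the standard truncation functors;
\item if $F\in\cK$ has no cohomology sheaves in positive degrees, then $\Hom^{>0}(L^{-1},F)=0$.
\end{enumerate}

The objects $\cO$ and $L$ are compact. So by the localization theorem \cite[Theorem 2.1]{Nee} the inclusion of $\cK$ has a left adjoint, and this adjoint embeds $\cP_2/\cP_1$ fully faithfully in $\cK$. Let $L^{-1}\to F$ be the unit of the adjunction. Then
$$\Hom^i_{\cP_2/\cP_1}(L^{-1},L^{-1})=\Hom^i(F,F)=\Hom^i(L^{-1},F).$$
By (i) the truncation $\tau_{>0}F$ lies in $\cK$, so
$$\Hom(F,\tau_{>0}F)=\Hom(L^{-1},\tau_{>0}F)=0,$$
because $L^{-1}$ is a sheaf. The natural map $F\to\tau_{>0}F$ is therefore zero, which forces $\tau_{>0}F=0$. The lemma now follows from (ii).
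\end{proof}

\begin{rem}
Taken together, Lemmas \ref{lem.step1} and \ref{lem.step2} amount to the theorem of Toda and Uehara \cite{TU} for the singular variety $X'$. When $Y$ is Fano, $X'$ is obtained from $X_-$ by contracting the zero section of $X(Y)$.
\end{rem}

\begin{proof}[Proof of Lemma \ref{lem.step3}]
Let $\cD_D\subset D^b(X_-)$ be the subcategory of complexes supported on $D$. By \eqref{eq.complement}, restriction identifies $D^b(X_-)/\cD_D$ with $D^b(X(Y))$. So it is enough to show that
$$\cP_2=\br{\cO,\cD_D}.$$
The sequences \eqref{eq.divisor} show that $L$ and $L^{-1}$ lie in the right-hand side.

Conversely, the Koszul complex of the three sections of $L$ shows that $\cP_2$ contains every power $L^j$, and hence every sheaf $L^j|_D$. The line bundle $\omega^{-1}|_C$ is ample and $q$ is affine, so by \eqref{eq.D} the powers of $L|_D$ generate $D^b(D)$ up to summands. Therefore $\cP_2$ contains the push-forward of every coherent sheaf on $D$, and these generate $\cD_D$.
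\end{proof}

\subsection{Fano threefolds}

We write $\widehat R$ for the completion of $R(Y)$ at the vertex. Recall that a maximal Cohen--Macaulay $\widehat R$-module $M$ is \emph{3-cluster tilting} if, for a maximal Cohen--Macaulay module $M'$, each of the conditions $\Ext^{1,2}(M,M')=0$ and $\Ext^{1,2}(M',M)=0$ is equivalent to $M'$ being a summand of a sum of copies of $M$.

\begin{thm}\label{thm.main}
For a smooth Fano threefold $Y$, the following are equivalent:
\begin{enumerate}
\item $h^{1,2}(Y)=0$;
\item $D^b(X(Y))$ has a pointed tilting object;
\item $R(Y)$ has an NCCR;
\item $\widehat R$ has a 3-cluster tilting module;
\item $\widehat R$ has an NCCR.
\end{enumerate}
\end{thm}

\begin{proof}
We prove that (i) implies (ii) by induction on the Picard number. If $Y$ is the blow-up of a smooth Fano threefold $Y'$ along a smooth irreducible curve $C$, then
$$h^{1,2}(Y)=h^{1,2}(Y')+g(C).$$
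So $C$ is rational and $Y'$ satisfies (i), and Theorem \ref{thm.blowup} gives a pointed silting object on $X(Y)$. If $Y$ is not such a blow-up then it is by definition \emph{primitive}, and we get a pointed silting object from Proposition \ref{prop.primitive}. In both cases the object is tilting by Proposition \ref{prop.nccr}.

The same proposition shows that (ii) implies (iii). Over a complete four-dimensional Gorenstein isolated singularity, a maximal Cohen--Macaulay module is 3-cluster tilting if and only if it has a free summand and gives an NCCR \cite[Theorem 5.2.1]{Iya}. NCCRs are preserved by completion, so (ii) implies (iv), and each of (iii) and (iv) implies (v). The remaining implication is the next lemma.
\end{proof}

\begin{lem}
If $\widehat R$ has an NCCR then $h^{1,2}(Y)=0$.
\end{lem}

\begin{proof}
Let $\End(M)$ be the NCCR, and let $U$ be the punctured spectrum of $\widehat R$. Since $U$ is regular, $\End(M)$ is locally free on $U$, and hence so is $M$ \cite[Theorem 4.4]{AG}. An extension of reflexive modules which splits on $U$ must split, so
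$$\Ext^1(M,M)\subset H^1(U,\End(M)).$$
This is zero because $\End(M)$ has depth 4. In characteristic zero, a finitely generated module with no self-extensions over the completion of a connected graded noetherian algebra is the completion of a graded module \cite[Proposition 6.1]{KMV}. So $M$ is the completion of a finitely generated graded $R(Y)$-module $G$, which is locally free away from the vertex. Minimal graded resolutions stay minimal after completion, so every finitely generated graded $\End(G)$-module has a finite graded projective resolution.

Any coherent sheaf on $Y$ comes from a finitely generated graded $R(Y)$-module $B$. A finite graded projective resolution of $\Hom(G,B)$ is induced by a complex
$$0\To G_m\To\cdots\To G_0\To B\To0$$
in which each $G_i$ is a sum of shifted graded summands of $G$. This complex is exact away from the vertex, since $G$ is a non-zero vector bundle there. By the Krull--Schmidt property $G$ has only finitely many graded summands up to isomorphism, so $K_0(Y)$ is countable.

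It follows that $CH^2(Y)\otimes\mathbb Q$ is countable. On the other hand $CH_0(Y)=\Z$, so the Abel--Jacobi map from homologically trivial curves to the intermediate Jacobian of $Y$ is surjective \cite[Theorem 1]{BlS}. A complex torus of positive dimension is uncountable modulo torsion, so this Jacobian is zero.
\end{proof}

\appendix
\section{}\label{app}

\subsection{Silting reduction}\label{app.silting}

The results of this section are known. The first two come from \cite{AI,IY}, and the third is the universal extension argument of \cite{VdB2,HP}. We include the short proofs in the form that we use.

We call a triangulated category $\cD$ \emph{finite} if it is linear over a commutative noetherian ring, and $\bigoplus_i\Hom^i(A,B)$ is a finitely generated module for all objects $A$ and $B$. Given a presilting object $P$, we say that $A$ is \emph{adapted} to $P$ if
$$\Hom^{>0}(P,A)=\Hom^{>0}(A,P)=0.$$

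\begin{prop}\label{prop.reduction}
Let $P$ be a presilting object of a triangulated category $\cD$.
\begin{enumerate}
\item If $A$ is adapted to $P$, then $\Hom^i_{\cD}(A,A)\to\Hom^i_{\cD/\br{P}}(A,A)$ is bijective for all $i>0$.
\item If $\cD$ is finite, then every object is isomorphic in $\cD/\br{P}$ to one which is adapted to $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an object \emph{cellular} if it is an iterated extension of shifts of $P$. Every object of $\br{P}$ is a summand of a cellular one. An extension of $P[b]$ by $P[a]$ splits when $a\geq b$, so we can reorder the pieces of any cellular object $Q$ and obtain a triangle
$$Q'\To Q\To Q''$$
where $Q'$ is built from the $P[j]$ with $j\leq0$, and $Q''$ from the $P[j]$ with $j\geq1$. If $A$ is adapted then
$$\Hom(A,Q'')=0\qquad\text{and}\qquad\Hom^{>0}(Q',A)=0.$$

(i) A map $A\to A[i]$ which vanishes in the quotient factors through some cellular $Q$. It then factors through $Q'$, so it is zero.

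For surjectivity, write a map in the quotient as $s^{-1}a$, where $a:A\to F$ and $s:A[i]\to F$, and the cone $Q$ on $s$ lies in $\br{P}$. After adding a summand to $F$ we may assume that $Q$ is cellular. Let $F'$ be the fibre of $F\to Q''$. Then $a$ lifts to a map $a':A\to F'$, and $s$ lifts to a map $s':A[i]\to F'$ with cone $Q'$. Since $\Hom(Q',A[i+1])=0$, the map $s'$ has a retraction $r$. So $s^{-1}a$ is the image of $ra'$.

(ii) Suppose that $m>0$ is maximal with $\Hom^m(P,A)\neq0$. Generators of this module give a map $P^{\oplus n}[-m]\to A$. Its cone is isomorphic to $A$ in the quotient, and $\Hom^{\geq m}(P,-)$ vanishes on it. After finitely many steps we have $\Hom^{>0}(P,A)=0$.

Now suppose that $m>0$ is maximal with $\Hom^m(A,P)\neq0$. Generators give a map $A\to P^{\oplus n}[m]$, and $\Hom^{\geq m}(-,P)$ vanishes on its fibre. This fibre is an extension of $A$ by $P^{\oplus n}[m-1]$, so $\Hom^{>0}(P,-)$ still vanishes on it. After finitely many more steps we reach an adapted object.
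\end{proof}

\begin{cor}\label{cor.reduction}
Let $P$ be a presilting object of $\cD$.
\begin{enumerate}
\item If $P\oplus A$ is silting in $\cD$, then $A$ is silting in $\cD/\br{P}$.
\item If $\cD$ is finite and $\cD/\br{P}$ has a silting object, then $P$ is a summand of a silting object of $\cD$.
\end{enumerate}
\end{cor}

\begin{proof}
The object $P\oplus A$ generates $\cD$ if and only if $A$ generates the quotient. By Proposition \ref{prop.reduction}(i), it is presilting if and only if $A$ is adapted to $P$ and presilting in the quotient. For (ii), choose an adapted representative of the given silting object.
\end{proof}

\begin{lem}\label{lem.extensions}
Let $A_1,\ldots,A_m$ be objects of a finite triangulated category. Suppose that
$$\Hom^{>0}(A_i,A_j)=0\ \text{ for }i\leq j,\qquad\Hom^{>1}(A_i,A_j)=0\ \text{ for all }i,j.$$
Then $\br{A_1,\ldots,A_m}$ has a silting object which has $A_1$ as a summand, and which is an iterated extension of the $A_i$.
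\end{lem}

\begin{proof}
By induction we have such an object $P$ for $A_1,\ldots,A_{m-1}$. Then $\Hom^{>1}(A_m,P)=0$. Generators of $\Hom^1(A_m,P)$ give a triangle
$$P^{\oplus n}\To A'\To A_m$$
with $\Hom^{>0}(A',P)=0$. The functor $\Hom^{>0}(P\oplus A',-)$ therefore vanishes on $P$. It also vanishes on $A_m$, because $P\oplus A'$ is an iterated extension of $A_1,\ldots,A_m$. So it vanishes on $A'$, and $P\oplus A'$ is the required object.
\end{proof}

\subsection{The primitive Fano threefolds}

By the classification of Iskovskikh and Mori--Mukai \cite{MM,IP}, a primitive Fano threefold with $h^{1,2}=0$ is one of the following:
\begin{itemize}
\item[(a)] $\PP^3$, a quadric, $V_5$, or a threefold $V_{22}$;
\item[(b)] a bundle $\PP(\cO\oplus\cO(A))$ over a surface $B$, where either $B=\PP^2$ and $A$ has degree $0$, $1$ or $2$, or $B=\PP^1\times\PP^1$ and $A$ has bidegree $(0,0)$ or $(1,1)$;
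\item[(c)] a smooth divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$;
\item[(d)] a smooth divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$.
\end{itemize}

\begin{prop}\label{prop.primitive}
For each $Y$ in this list, $D^b(X(Y))$ has a pointed silting object.
\end{prop}

\begin{proof}
The projection $\pi:X(Y)\to Y$ is affine. So the pull-back of a generator of $D^b(Y)$ is a generator of $D^b(X(Y))$, and
$$\Hom^i(\pi^*F,\pi^*G)=\bigoplus_{k\geq0}\Ext^i_Y(F,G\otimes\omega_Y^{-k}).$$
In the first three cases, which are well known, we give a pointed generator satisfying \eqref{eq.helix}. In the last case we use Lemma \ref{lem.extensions}.
\medskip

\noindent\textbf{Case (a).} Here $Y$ has a full exceptional collection $E_0,\ldots,E_3$ of vector bundles, one of which is $\cO$ \cite{Bei,Kap,Orl,Kuz}. Their sum satisfies \eqref{eq.helix} by \cite{BP}. We recall the argument, see also \cite{Pos}.

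Put $E_{i+4}=E_i\otimes\omega_Y^{-1}$, so that any four consecutive terms form a full exceptional collection. Starting from $F_0=E_4$, define mutations by the triangles
$$F_{k+1}\To V_k\otimes E_{3-k}\To F_k,\qquad V_k=\RHom(E_{3-k},F_k)=\RHom(F_{k+1},E_{3-k})^\vee,$$
for $k=0,1,2$. Serre duality gives $F_3\cong E_0$. The first formula for $V_k$ shows, by increasing induction, that every $V_k$ and $F_k$ lies in degrees $\geq0$. The second shows, by decreasing induction, that they lie in degrees $\leq0$. So the triangles splice together into a left resolution of $E_4$ by sums of $E_0,\ldots,E_3$.

In the same way every $E_j$ is resolved by the four preceding terms. We know that $\Ext^{>0}(E_i,E_j)=0$ for $i-3\leq j\leq i$, so by induction it holds for all $j\geq i-3$. This includes \eqref{eq.helix}.
\medskip

\noindent\textbf{Case (b).} Let $\xi$ be the relative hyperplane class, so that $\cO(\xi)$ pushes down to $\cO\oplus\cO(A)$ and
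$$-K_Y=2\xi+(-K_B-A).$$
Both $A$ and $-K_B-A$ are nef. Let $T_B$ be $\cO\oplus\cO(1)\oplus\cO(2)$ on $\PP^2$, or the sum of the $\cO(a,b)$ with $a,b\in\{0,1\}$ on $\PP^1\times\PP^1$. Then $T=T_B\otimes(\cO\oplus\cO(\xi))$ generates $D^b(Y)$.

Every summand of $T^\vee\otimes T\otimes\omega_Y^{-k}$ has degree at least $-1$ on the fibres. So the derived push-down of this bundle to $B$ is a sum of nef twists of $T_B^\vee\otimes T_B$, and these have no higher cohomology.
\medskip

For a divisor $Y$ of bidegree $(1,e)$ we have $\omega_Y^{-1}=\cO(2,3-e)$, and we compute cohomology from the sequence
\begin{equation}\label{eq.koszul}
0\To\cO_{\PP^2\times\PP^2}(a-1,b-e)\To\cO_{\PP^2\times\PP^2}(a,b)\To\cO_Y(a,b)\To0.
\end{equation}
Write the equation of $Y$ as $\sum x_iq_i(y)=0$. The $q_i$ have no common zero, since $Y$ would be singular at some point above it. So the second projection $\rho:Y\to\PP^2$ is a $\PP^1$-bundle, and $D^b(Y)$ is generated by $\rho^*D^b(\PP^2)$ and its twist by $\cO(1,0)$.
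\medskip

\noindent\textbf{Case (c).} We take the sum of the line bundles of bidegrees
$$(0,0),\ (0,1),\ (0,2),\ (1,1),\ (1,2),\ (1,3),$$
which is a generator. By \eqref{eq.koszul}, $\cO_Y(a,b)$ has no higher cohomology if $a,b\geq-1$, or if $a=-1$, or if $(a,b)=(0,-2)$. This covers all the differences of the six bidegrees, and their translates by positive multiples of $(2,2)$.
\medskip

\noindent\textbf{Case (d).} Let $A_1,\ldots,A_6$ be the line bundles of bidegrees
$$(1,-1),\ (0,0),\ (1,0),\ (2,0),\ (0,1),\ (1,1),$$
in this order. The three of the form $(1,b)$ generate $\rho^*D^b(\PP^2)\otimes\cO(1,0)$. The bundle $V=\rho_*\cO(1,0)$ is the cokernel of $\cO(-2)\to\cO^{\oplus3}$, so the relative Euler sequence gives
$$0\To\cO(0,2)\To\rho^*V\otimes\cO(1,0)\To\cO(2,0)\To0.$$
Hence the $A_i$ generate $\cO(0,2)$. Together with $\cO$ and $\cO(0,1)$ this gives $\rho^*D^b(\PP^2)$, so they generate $D^b(Y)$.

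From \eqref{eq.koszul} we read off that:
\begin{itemize}
\item $H^{>0}(\cO_Y(a,b))=0$ if $a\geq-1$ and $b\geq0$, or if $(a,b)$ is $(-2,0)$ or $(-2,1)$;
\item $H^{>1}(\cO_Y(a,b))=0$ if $a\geq-1$ and $b\geq-2$.
\end{itemize}
Both ranges are preserved by adding $(2,1)$. The bidegree of $A_i^{-1}\otimes A_j$ lies in the first range when $i\leq j$, and in one of the two ranges for all $i$ and $j$. So Lemma \ref{lem.extensions} applies to the $\pi^*A_i$, and gives a silting object with $\pi^*A_1$ as a summand. Tensoring by $\pi^*A_1^{-1}$ makes it pointed.
\end{proof}

\end{document}
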